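\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{them}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hn}{\hat\nabla}

\begin{document}
\title[Conformally flat affine hypersurfaces]
{On conformally flat and conformal product affine hypersurfaces in $\R^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the locally strongly convex hypersurfaces of $\R^{n+1}$, $n\ge3$, whose affine metric is locally conformal to a product of two spaces of constant curvature. They are not assumed to be affine hyperspheres. The main result concerns the conformally flat case: these hypersurfaces are exactly the images of the light cone of $\R^{n+1,1}$ under the period maps of homogeneous solutions of the WDVV equations. The analytic ones of semisimple type correspond to arbitrary curves in the Lorentz group. In the remaining cases the hypersurface splits projectively. As consequences, we obtain a criterion for constant sectional curvature and a finite determinacy result for conformally flat affine hyperspheres.
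\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with recovering a locally strongly convex hypersurface $x:M^n\to\R^{n+1}$ from the intrinsic geometry of its affine (Blaschke) metric. For affine hyperspheres the answers found so far are short lists. Vrancken, Li and Simon \cite{VLS} showed that constant sectional curvature leaves only the hyperquadrics and $x_1\cdots x_{n+1}=1$. Cheng, Hu, Moruz and Vrancken \cite{CHMV} showed that a product of two space forms adds only Calabi compositions of points with a hyperboloid.

Much less is known for general hypersurfaces. Anti\'c, Li, Vrancken and Wang \cite{ALVW} treated constant curvature when at most one affine principal curvature is simple. Xu and Li \cite{XL} treated conformally flat metrics when the cubic form is semi-parallel. Conformal flatness is a projectively invariant condition, and as such it was studied by Akivis and Konnov \cite{AK}. The early examples, recalled in \cite[\S8]{F}, are second order envelopes of one-parameter families of hyperquadrics and certain projections of a Segre variety.

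The work closest to ours is that of Ferapontov \cite{F}. He found that hypersurfaces with flat \emph{centroaffine} metric, which form a subclass of the conformally flat ones, are governed by the WDVV equations in $n+1$ variables; see also Totaro \cite{T}. Another subclass arises from superintegrable systems \cite{CoV}. To our knowledge the whole class has not been described. We therefore remove both the hypersphere assumption and the conformal factor from the problem of \cite{CHMV}:

\vskip 1mm
{\it Determine all locally strongly convex hypersurfaces of $\R^{n+1}$, $n\ge3$, whose affine metric is locally conformal to $M_1^{n_1}(c_1)\times M_2^{n_2}(c_2)$.}
\vskip 1mm

Such a product is conformally flat exactly when one factor has dimension at most one or $c_1+c_2=0$. This is the main case, and its solution uses the following notions.

Let $W=\R^{n+1,1}$, with Lorentzian product $\la\,,\ra$, Laplacian $\Delta$ and light cone $\C=\{p\ne0:\la p,p\ra=0\}$. Let $\Sym(W)$ be the space of self-adjoint operators. A smooth function $\Psi$ defined near $p_0\in\C$ has a Hessian $\Psi''$ with values in $\Sym(W)$, and it defines at each point $p$ a commutative product on $W$ by
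\[
\la u\circ v,w\ra=d^3\Psi_p(u,v,w).
\]
We call $\Psi$ a \emph{potential} if $p$ is the unit of this product at every $p$, and the product is associative at every $p\in\C$. A potential is \emph{exact} if the product is associative everywhere, that is, if $\Psi$ solves the WDVV equations. Exact potentials are the WDVV solutions of the type occurring in Dubrovin's almost duality \cite{D2}.

A \emph{section} is an immersion $p:M^n\to\C$ transversal to the rays. Given a potential and a section, put $L_X=dp(X)\circ{}$ and solve the linear system
\begin{equation}\label{period}
dF=-FL,\qquad dx=F\,dp,
\end{equation}
where $F$ takes values in $\mathrm{Hom}(W,\R^{n+1})$ and has kernel $\R p$ at the initial point. We call $x$ the \emph{period map} of $\Psi$. If $\Psi$ is exact, the components of $x$ are the restrictions to $\C$ of the solutions, homogeneous of degree zero, of
\begin{equation}\label{twisted}
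d^2f(u,v)+df(u\circ v)=0.
\end{equation}
These are twisted periods in the sense of \cite{D2}.

\begin{them}\label{thm1}
Let $n\ge3$. The period map of any potential is a locally strongly convex hypersurface with conformally flat affine metric. Conversely, every smooth locally strongly convex hypersurface with conformally flat affine metric is, near each of its points, the period map of a potential.

If the hypersurface is analytic, the potential can be chosen analytic and exact. Once a conformal chart $M^n\to\C/\R^*=S^n$ is fixed, this potential is unique up to a quadratic polynomial.
\end{them}

The proof shows that the algebra $\A_q=(W,\circ)$ at a point $q\in M^n$ is determined by the hypersurface up to isomorphism. We call it \emph{monogenic} if it is generated by the unit and one further element. Semisimple algebras are monogenic. The next theorem describes the free data.

\begin{them}\label{thm2}
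Let $n\ge3$.
\begin{enumerate}
\item[(i)] Let $x$ be locally strongly convex and conformally flat. Near each point of an open dense subset of $M^n$, either the algebras $\A_q$ are monogenic, or the hypersurface is foliated by open parts of quadrics of dimension at least two.
\item[(ii)] Let $\Lambda\in\Sym(W)$ have a cyclic vector $p_0\in\C$. Every analytic curve $\Phi(s)$ in $\Sym(W)$ with $\Phi'(0)=\Lambda$ is the restriction of $\Psi''$ to a curve starting at $p_0$, for an analytic exact potential $\Psi$ which is unique up to an affine function. Every analytic conformally flat hypersurface with monogenic $\A_q$ arises near $q$ in this way.
\item[(iii)] Suppose also that $\Lambda$ has $n+2$ distinct complex eigenvalues. Then the formula $\Phi'(s)=g(s)\Lambda g(s)^{-1}$ gives a bijection between germs of analytic curves $g$ in $\mathrm O(n+1,1)$ with $g(0)=\id$ and germs of analytic exact potentials at $p_0$, modulo quadratic polynomials, whose multiplication operators at $p_0$ form $\R[\Lambda]$.
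\end{enumerate}
In particular, the analytic conformally flat hypersurfaces of semisimple type depend on $\frac12(n+1)(n+2)$ arbitrary functions of one variable.
\end{them}

The products which are not conformally flat force a splitting.

\begin{them}\label{thm3}
Let $n_1,n_2\ge2$ and $c_1+c_2\ne0$. The affine metric of a locally strongly convex hypersurface is locally conformal to $M_1^{n_1}(c_1)\times M_2^{n_2}(c_2)$ if and only if the hypersurface is locally projectively equivalent to one of the following:
\begin{enumerate}
\item[(i)] $[y_1:y_2]\subset\R P^{n+1}$, where $y_i:M_i\to\R^{n_i+1}$ are locally strongly convex centroaffine hypersurfaces, one elliptic and one hyperbolic, with centroaffine metrics $h_i$;
\item[(ii)] the graph of $f_1(u_1)+f_2(u_2)$, $u_i\in\R^{n_i}$, with positive definite Hessian metrics $h_i=d^2f_i$.
\end{enumerate}
In both cases $h_1$ and $h_2$ have constant curvatures $c_1$ and $c_2$, up to a common positive factor.
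\end{them}

Factors of dimension at least three are themselves covered by Theorem \ref{thm1}. Returning to the classes studied in \cite{VLS,ALVW,XL}, we obtain two consequences.

\begin{cor}\label{cor1}
The affine metric of the period map of $\Psi$ is, up to a constant factor, the metric induced on $\C\cap\{\Delta\Psi=\mathrm{const}\}$. The locally strongly convex hypersurfaces of constant sectional curvature, $n\ge3$, are locally exactly the period maps for which this set lies in an affine hyperplane of $W$.
\end{cor}

\begin{cor}\label{cor2}
Let $n\ge3$, and let two analytic exact potentials have the same $5$-jet at $p_0$, with algebra isomorphic to $\R^{n+2}$ there. If both period maps are affine hyperspheres, or if both have constant sectional curvature, then they are affinely equivalent near $p_0$.
\end{cor}

\begin{rem}
For $\la p,p\ra=\sum_{a=0}^{n+1}\epsilon_ap_a^2$ with $\epsilon_0=-1$ and $\epsilon_a=1$ otherwise, the function $\Psi=\frac12\sum\epsilon_ap_a^2\log p_a$ is an exact potential of semisimple type. Its period map is $e^{x_1}+\dots+e^{x_{n+1}}=1$.

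For a less elementary example, take nonzero weights $m_0,\dots,m_{n+2}<1$ with sum $1$, exactly one of them negative. Let $W=\{z:\sum m_iz_i=0\}$ and $\la z,z\ra=\sum m_iz_i^2$. Then $\Psi=\frac12\sum_{i<j}m_im_j(z_i-z_j)^2\log|z_i-z_j|$ solves the WDVV equations \cite{ChV} and has unit $z$. Here \eqref{twisted} is the Euler--Poisson--Darboux system, solved by the Schwarz--Christoffel integrals $\int_{z_i}^{z_j}\prod_k|t-z_k|^{-m_k}dt$.
\end{rem}

\begin{rem}
Three things are not achieved here. The Einstein problem recalled in \cite{CHMV} is left open. For constant curvature we obtain Corollaries \ref{cor1} and \ref{cor2}, but no explicit list. The hypersurfaces foliated by quadrics are included in Theorem \ref{thm1}, but we do not parametrize them by free data.
\end{rem}

Section 2 collects the structure equations and one algebraic identity. Section 3 contains the lemmas, the central one being Lemma \ref{converse}. The theorems and corollaries are proved in Section 4.

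\section{Preliminaries}

We use relative normalizations; see \cite{NS,SSV}. Let $h$ be any metric conformal to the affine metric of $x$, with Levi-Civita connection $\hn$ and curvature $\hat R$. For a vector-valued function $f$ we write $f_X=df(X)$ and $f_{XY}=(\hn df)(X,Y)$. There is a unique transversal field $\xi$ such that
\begin{equation}\label{str}
x_{XY}=x_{K(X,Y)}+h(X,Y)\xi,\qquad \xi_X=-x_{SX}
\end{equation}
for some tensors $K$ and $S$. The forms $K(X,Y,Z)=h(K_XY,Z)$ and $S(X,Y)=h(SX,Y)$ are totally symmetric. The metric $h$ is a constant multiple of the affine metric if and only if $\tr K_X=0$ for all $X$.

Define operators by
\[
(X\wedge Y)Z=h(Y,Z)X-h(X,Z)Y,\qquad (X\odot Y)Z=h(Y,Z)X+h(X,Z)Y.
\]
The Gauss and Codazzi equations are
\begin{align}
\hat R(X,Y)+[K_X,K_Y]&=\tfrac12(SX\wedge Y+X\wedge SY),\label{G}\\
(\hn_XK)_Y-(\hn_YK)_X&=\tfrac12(SX\odot Y-SY\odot X).\label{Cod}
\end{align}

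Put $\theta(X,Y)=K(SX,Y)-K(SY,X)$. For self-adjoint $B$ one has $[U\wedge V,B]=U\odot BV-V\odot BU$. Take the bracket of \eqref{G} with $K_Z$ and sum cyclically. The double brackets cancel by the Jacobi identity, and so do the terms $SX\odot K(Y,Z)$. What remains is
\begin{equation}\label{J}
\sum_{\rm cyc}[\hat R(X,Y),K_Z]=\tfrac12\sum_{\rm cyc}X\odot\theta(Y,Z).
\end{equation}
This is a form of the Tsinghua principle of \cite{ALVW,CHMV}.

Suppose that $h$ is flat, and let $\{e_i\}$ be orthonormal. In \eqref{J} set $Z=e_i$, apply both sides to $e_i$ and sum over $i$. With $\tau(X)=\sum_ih(\theta(X,e_i),e_i)$, this gives $(n-1)\theta(X,Y)=\tau(X)Y-\tau(Y)X$. Hence there is a $1$-form $\alpha$ with
\begin{equation}\label{alpha}
K(SX,Y)-K(SY,X)=\alpha(X)Y-\alpha(Y)X.
\end{equation}
For the affine metric, a relation of this kind is the starting point of \cite{ALVW}.

Finally, the unit condition for $\Psi$ says that the derivative of $\Psi''$ in the direction $p$ is the identity. Equivalently,
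\begin{equation}\label{hom}
\Psi''(rp)=\Psi''(p)+(\log r)\,\id.
\end{equation}
A commutative product is associative exactly when its multiplication operators commute. We call a map $\Phi$ into $\Sym(W)$ \emph{commuting} if its partial derivatives commute at each point. Such maps are potentials for the curved flats of Ferus and Pedit \cite{FP}. All arguments below are local, and $n\ge3$.

\section{Lemmas on Potentials and the Difference Tensor}

\begin{lem}\label{direct}
Let $\Psi$ be a potential and $p$ a section. Then \eqref{period} is solvable, and $x$ is a locally strongly convex hypersurface which, up to an affine transformation, does not depend on the scaling of $p$. The metric $h=\la dp,dp\ra$ is conformal to its affine metric, and
\begin{equation}\label{Kpsi}
\xi=-2F\varepsilon,\qquad K(X,Y,Z)=-d^3\Psi(p_X,p_Y,p_Z),\qquad \tr K_X=-X(\Delta\Psi(p)).
\end{equation}
Here $\varepsilon$ is the null vector with $\la\varepsilon,p\ra=1$ and $\la\varepsilon,dp\ra=0$.
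\end{lem}

\begin{proof}
The form $L=d(\Psi''(p))$ is closed and its values commute, so $dF=-FL$ is solvable and $F$ has constant rank. As $L_Xp=p_X$, we have $d(Fp)=0$, so $\ker F=\R p$ everywhere. As $L_Xp_Y=L_Yp_X$, the form $F\,dp$ is closed. If $p$ is replaced by $rp$, then by \eqref{hom} $F$ is replaced by $F/r$, and $F\,dp$ does not change.

Define $k$ by $h(k(X,Y),Z)=d^3\Psi(p_X,p_Y,p_Z)$. Modulo $p$ we have
\[
p_{XY}\equiv-h(X,Y)\varepsilon,\qquad p_X\circ p_Y\equiv p_{k(X,Y)}+h(X,Y)\varepsilon.
\]
Therefore
\[
x_{XY}=F(p_{XY}-p_X\circ p_Y)=-x_{k(X,Y)}-2h(X,Y)F\varepsilon.
\]
The field $\xi=-2F\varepsilon$ is transversal. Its derivative $-2F(\varepsilon_X-p_X\circ\varepsilon)$ is tangent, because $\varepsilon_X$ and $p_X\circ\varepsilon$ are orthogonal to $p$. So \eqref{str} holds with $K=-k$. Finally $\la L_Xp,\varepsilon\ra=0$ gives $\tr k_X=\tr L_X=X(\Delta\Psi(p))$.
\end{proof}

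For the converse, let $x$ be conformally flat, and choose coordinates $y$ such that $h=\sum dy_i^2$ is conformal to the affine metric. Write $W=\R\oplus\R^n\oplus\R$ with $\la(a,v,b),(a,v,b)\ra=2ab+|v|^2$, and put
\begin{equation}\label{flat}
p=(1,y,-\tfrac12|y|^2),\qquad\varepsilon=(0,0,1).
\end{equation}
Then $\la dp,dp\ra=h$ and $p_{XY}=-h(X,Y)\varepsilon$. Define $F:M^n\to\mathrm{Hom}(W,\R^{n+1})$ by
\[
Fp=0,\qquad Fp_X=x_X,\qquad F\varepsilon=-\tfrac12\xi.
\]

\begin{lem}\label{converse}
There is exactly one closed $\Sym(W)$-valued $1$-form $L$ with $dF=-FL$. Its values commute, and $L_Xp=p_X$.
\end{lem}

\begin{proof}
With $\alpha$ as in \eqref{alpha}, define
\begin{equation}\label{L}
\left\{
\begin{aligned}
L_Xp&=p_X,\\
L_Xp_Y&=-p_{K(X,Y)}+h(X,Y)\varepsilon-\tfrac12S(X,Y)p,\\
L_X\varepsilon&=-\tfrac12p_{SX}-\tfrac12\alpha(X)p.
\end{aligned}\right.
\end{equation}
These operators are self-adjoint. By \eqref{str},
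\[
F_Xp=-x_X,\qquad F_Xp_Y=x_{K(X,Y)}+\tfrac12h(X,Y)\xi,\qquad F_X\varepsilon=\tfrac12x_{SX},
\]
so $dF=-FL$.

Clearly $[L_X,L_Y]p=0$. From \eqref{L} we compute
\[
[L_X,L_Y]p_Z=p_{V}+\tfrac12h\big(\theta(X,Y)-\alpha(X)Y+\alpha(Y)X,Z\big)\,p,
\]
where $V=[K_X,K_Y]Z-\frac12(SX\wedge Y+X\wedge SY)Z$. This vanishes by \eqref{G} and \eqref{alpha}. The skew-adjoint operator $[L_X,L_Y]$ thus vanishes on the hyperplane $p^\perp$, and hence is zero.

We next make an observation. Let $\omega$ be a closed $\Sym(W)$-valued $j$-form with $j<n$ and $F\omega=0$. Its values are self-adjoint with image in $\R p$, so $\omega=\beta\,p\otimes p$ for a scalar $j$-form $\beta$. The coefficient of $\partial_ip\otimes p+p\otimes\partial_ip$ in $d\omega$ is $\pm\beta\wedge dy_i$. So $\beta\wedge dy_i=0$ for all $i$, and $\omega=0$.

Differentiating $dF=-FL$ and using the commutativity gives $F\,dL=0$. Since $n\ge3$, the observation applies to $\omega=dL$, so $L$ is closed. Applied to the difference of two solutions, it gives uniqueness.
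\end{proof}

The next three lemmas pass from commuting maps to potentials.

\begin{lem}\label{flow}
Let $\Phi_0(y)$ be an analytic commuting map and $k\ge0$ an integer. The Cauchy--Kovalevskaya solution of
\[
\partial_t\Phi=(\partial_1\Phi)^k,\qquad\Phi(y,0)=\Phi_0(y)
\]
is a commuting map of $(y,t)$. If $\Phi_0$ is only smooth, the same is true of the formal power series solution in $t$.
\end{lem}

\begin{proof}
The solution takes values in $\Sym(W)$. Put $B=\partial_t\Phi$ and $C_{ij}=[\partial_i\Phi,\partial_j\Phi]$. Then
\[
[B,\partial_j\Phi]=\sum_{a+b=k-1}(\partial_1\Phi)^aC_{1j}(\partial_1\Phi)^b,\qquad
\partial_tC_{ij}=\partial_i[B,\partial_j\Phi]-\partial_j[B,\partial_i\Phi].
\]
This is a linear homogeneous system for the $C_{ij}$ with zero initial data. By induction, all $t$-derivatives of $C_{ij}$ vanish at $t=0$. The first formula then gives $[B,\partial_j\Phi]=0$.
\end{proof}

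\begin{lem}\label{pot}
Let $\Phi$ be a commuting map near $0\in\R^{n+2}$, and let $P$ solve the compatible system $dP=(d\Phi)P$ with $P(0)=p_0\in\C$. Suppose that $dP$ is invertible at $0$, and regard $\Phi$ as a function of $P$. Then
\begin{equation}\label{Psi}
\Psi=\tfrac12\la\Phi P,P\ra-\tfrac34\la P,P\ra
\end{equation}
is an exact potential with $\Psi''=\Phi$.
\end{lem}

\begin{proof}
In the coordinate $P$ the system reads $(\partial_v\Phi)P=v$. Hence $\partial_v\Psi=\la\Phi P-P,v\ra$, and then $\Psi''=\Phi$. The multiplication operators are the $\partial_v\Phi$. They commute and send $P$ to $v$.
\end{proof}

Suppose that two analytic exact potentials have the same algebra at $p_0$, and that the first nonzero homogeneous term $\delta$ in the Taylor series of their difference at $p_0$ has degree $r\ge4$. Let $T=d^r\delta$. The unit condition gives
\begin{equation}\label{lin1}
T(p_0,\dots)=0.
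\end{equation}
Associativity means that $\la u\circ v,w\circ z\ra$ is totally symmetric. Comparing the terms of lowest order, we get, for the product at $p_0$ and any $r-3$ further arguments,
\begin{equation}\label{lin2}
\begin{aligned}
&T(u\circ v,w,z,\dots)+T(u,v,w\circ z,\dots)\\
&\qquad=T(u\circ w,v,z,\dots)+T(u,w,v\circ z,\dots).
\end{aligned}
\end{equation}

\begin{lem}\label{uniq}
Suppose that the Hessians of two analytic exact potentials agree along a submanifold $\Sigma$ through $p_0$, and that $T_{p_0}\Sigma$ and $p_0$ generate the algebra of the first one at $p_0$. Then the potentials differ by an affine function.
\end{lem}

\begin{proof}
The multiplication operators by vectors of $T_{p_0}\Sigma$ agree, so the two algebras at $p_0$ coincide. Subtract an affine function so that the $3$-jets agree. If the potentials still differ, define $T$ as above.

We show by induction on $j$ that $T$ vanishes when $j$ arguments are arbitrary and the others lie in $T_{p_0}\Sigma$. For $j\le2$ this follows from the hypothesis. Let $j\ge3$ and $u\in T_{p_0}\Sigma$. By \eqref{lin2} and the induction hypothesis,
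\[
T(u\circ v,w,z,\dots)=T(v,u\circ w,z,\dots).
\]
The space $W$ is spanned by $p_0$ and products of vectors of $T_{p_0}\Sigma$. We can move all the factors from the first argument to the second, which leaves $p_0$ in the first place. Now \eqref{lin1} completes the induction. So $T=0$, a contradiction.
\end{proof}

The following two lemmas concern algebras which are not monogenic.

\begin{lem}\label{alg}
Let $\A$ be a commutative associative unital real algebra with a Lorentzian form such that $\la u\circ v,w\ra$ is totally symmetric. If $\A$ is not monogenic, it is an orthogonal sum of ideals $\R^k\oplus\A_0$. Here $\A_0$ is local with residue field $\R$, and its maximal ideal $\m$ satisfies $\dim\m\ge3$ and $\la\m\circ\m,\m\ra=0$.
\end{lem}

\begin{proof}
The local factors of $\A$ are mutually orthogonal and nondegenerate. On a positive definite factor the multiplication operators are diagonalizable, so such a factor is $\R$. There is one other factor $\A_0$, and it is Lorentzian. A direct sum of monogenic real algebras is monogenic, so $\A_0$ is not monogenic.

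If its residue field were $\mathbb C$, then $\A_0$ would contain a square root of $-1$. Multiplication by this element reverses the sign of the form, which forces $\dim\A_0=2$ and $\A_0=\mathbb C$. So the residue field is $\R$, and $\m\ne0$.

The line $\mathfrak s=\m^\perp\cap\A_0$ annihilates $\m$. It therefore lies in $\m$ and is null, and $\m/\mathfrak s$ is positive definite. Elements of $\m$ act on this quotient by nilpotent self-adjoint operators, hence by zero. Thus $\m\circ\m\subset\mathfrak s$, which gives $\la\m\circ\m,\m\ra=0$.

If $\dim\m=1$, then $\A_0=\R[t]/(t^2)$. If $\dim\m=2$, take $v\in\m\setminus\mathfrak s$. Pairing with the unit gives $v\circ v\ne0$, so $\A_0=\R[t]/(t^3)$. Both algebras are monogenic, hence $\dim\m\ge3$.
\end{proof}

\begin{lem}\label{null}
Suppose that, for some relative normalization, $E=\{X:K_X=0\}$ has constant rank $d\ge2$. Then $E$ is integrable, and $x$ maps each leaf onto an open part of a quadric in an affine subspace of dimension $d+1$.
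\end{lem}

\begin{proof}
Let $X,Y$ be sections of $E$. Evaluate \eqref{Cod} for the pair $(X,Z)$ on $(Y,V)$. This gives
\begin{align*}
-2K(\hn_XY,Z,V)={}&S(X,Y)h(Z,V)+S(X,V)h(Z,Y)\\
&-S(Z,Y)h(X,V)-S(Z,V)h(X,Y).
\end{align*}
Take $X=Y$ and $Z=V$ orthonormal in $E$. Then $S(X,X)=S(Z,Z)$, so $S=\lambda h$ on $E\times E$. For $Z,V\perp E$ we now have
\[
-2K(\hn_XY,Z,V)=h(X,Y)(\lambda h-S)(Z,V).
\]
The map $U\mapsto K_U|_{E^\perp}$ is injective on $E^\perp$. Hence the $E^\perp$-component of $\hn_XY$ is $h(X,Y)\eta$ for some $\eta$, and $E$ is integrable.

On a leaf $N$, the Hessian of $x$ for the induced metric is $h(X,Y)\zeta$, where $\zeta=\xi+x_\eta$. By the Ricci identity, $h(Y,Z)\zeta_X-h(X,Z)\zeta_Y$ is tangent to $x(N)$. Since $d\ge2$, so is $\zeta_X$. The span of $x_*TN$ and $\zeta$ is therefore constant. In the corresponding affine subspace, $x|_N$ is a nondegenerate hypersurface with vanishing cubic form. It is a quadric by the Pick--Berwald theorem \cite{NS}.
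\end{proof}

The last lemma concerns products. We write $V_i$ for the distribution tangent to $M_i$.

\begin{lem}\label{prod}
Let $h=h_1+h_2$ be the metric of $M_1^{n_1}(c_1)\times M_2^{n_2}(c_2)$, with $n_i\ge2$ and $c_1+c_2\ne0$, and suppose that it is conformal to the affine metric. Then
\[
K(X,Y)=\sigma(X)Y+\sigma(Y)X+h(X,Y)\sigma^\sharp+K'(X,Y),
\]
where $\sigma$ is a closed $1$-form, $K'=K_1+K_2$, and $K_i$ is a section of $S^3V_i$.
\end{lem}

\begin{proof}
Take independent $X,X'\in V_1$ and $0\ne Y\in V_2$, and put $\rho(X)=\theta(X,Y)-2c_1K(X,Y)$. Then \eqref{J} reads
\[
X\odot\rho(X')-X'\odot\rho(X)+Y\odot\theta(X,X')=0.
\]
Reducing in the symmetric algebra modulo $X$ and $Y$ shows that $\rho(X)\in\mathrm{span}\{X,Y\}$. In the same way, $\theta(Y,X)-2c_2K(X,Y)$ lies in this span. Adding the two and using $c_1+c_2\ne0$, we get $K(X,Y)\in\mathrm{span}\{X,Y\}$. By bilinearity, $K(X,Y)=\sigma(X)Y+\sigma(Y)X$ on $V_1\times V_2$ for a $1$-form $\sigma$. This gives the decomposition.

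Put $\nu(X,U)=(\hn_X\sigma)(U)-\frac12S(X,U)$. Equation \eqref{Cod} becomes
\begin{align*}
&(\hn_YK')(X,U,V)-(\hn_XK')(Y,U,V)=d\sigma(X,Y)h(U,V)\\
&\qquad+\nu(X,U)h(Y,V)+\nu(X,V)h(Y,U)-\nu(Y,U)h(X,V)-\nu(Y,V)h(X,U).
\end{align*}
Taking $X,Y$ in one factor and $U=V$ in the other gives $d\sigma(X,Y)=0$.

For $X,U,V\in V_1$ and $Y\in V_2$, the left side is totally symmetric in $X,U,V$. Since $n_1\ge2$, this gives $d\sigma(X,Y)=-\nu(Y,X)$. Likewise $d\sigma(Y,X)=-\nu(X,Y)$. Subtracting,
\[
2d\sigma(X,Y)=\nu(X,Y)-\nu(Y,X)=d\sigma(X,Y),
\]
so $d\sigma=0$.
\end{proof}

\section{Proofs of the Theorems and Corollaries}

\begin{proof}[Proof of Theorem \ref{thm1}]
Every section of $\C$ has a conformally flat induced metric, so the first assertion follows from Lemma \ref{direct}.

Conversely, let $x$ be conformally flat, and take $p$, $F$ and $L$ as in \eqref{flat} and Lemma \ref{converse}. Then $L=d\Phi_0$ for a commuting map $\Phi_0$, and $dp=(d\Phi_0)p$.

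Assume first that $x$ is analytic. The flat coordinates are then analytic too, since they are obtained by integrating a Frobenius system with analytic coefficients. Extend $\Phi_0$ to $\Phi(y,t)$ by Lemma \ref{flow} with $k=2$, and consider the commuting map $\Phi(y,t)+\tau\,\id$. The corresponding solution in Lemma \ref{pot} is $P=e^\tau p(y,t)$, where
\begin{equation}\label{pt}
\partial_tp=(\partial_t\Phi)p,\qquad p(y,0)=p(y).
\end{equation}
At $t=\tau=0$ the partial derivatives of $P$ are $p$, the $\partial_ip$, and $L_{\partial_1}\partial_1p$. The last one has $\varepsilon$-component $1$ by \eqref{L}, so these vectors form a basis of $W$. Lemma \ref{pot} gives an analytic exact potential with $\Psi''(p(y))=\Phi_0(y)$. Since $dF=-FL$ and $dx=F\,dp$, its period map is $x$.

Now let $x$ be only smooth. By Borel's lemma, choose a smooth $\Sym(W)$-valued map $\Phi(y,t)$ whose Taylor series in $t$ is the formal solution of Lemma \ref{flow}. Define $p(y,t)$ by \eqref{pt}. The vectors $b_i=\partial_ip-(\partial_i\Phi)p$ vanish at $t=0$ and satisfy
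\[
\partial_tb_i=(\partial_t\Phi)b_i+[\partial_t\Phi,\partial_i\Phi]p.
\]
So they vanish to infinite order at $t=0$. Define $\Psi$ by \eqref{Psi}, again with $\Phi+\tau\,\id$ and $P=e^\tau p$. The computation of Lemma \ref{pot} holds to infinite order along $\{t=0\}$, which is an open part of $\C$. Thus the product is associative along $\C$, and $\Psi''(p(y))=\Phi_0(y)$. Moreover,
\[
\Psi(rP)=r^2\Psi(P)+\tfrac12r^2\log r\,\la P,P\ra
\]
holds exactly. This gives \eqref{hom}, so $\Psi$ is a potential with period map $x$.

For uniqueness, fix a conformal chart and use the section \eqref{flat}. By Lemma \ref{direct}, any potential with period map $x$ produces the map $F$ of Lemma \ref{converse}. That lemma then determines $L$, and so determines $\Psi''$ along the section up to a constant. The vectors $p$ and $p_X$ generate the algebra, by the basis found above. So the algebras along $\C$ are determined, and in the analytic exact case Lemma \ref{uniq} applies. By Liouville's theorem, a change of conformal chart acts by a Lorentz transformation. Hence $\A_q$ is well defined up to isomorphism.
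\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Being monogenic is an open condition. The number of complex characters of $\A_q$ is lower semicontinuous, so it is locally constant on an open dense set. It therefore suffices to work on an open set where this number is constant and no $\A_q$ is monogenic.

There the projection $\pi$ onto the factor $\A_0$ of Lemma \ref{alg} is smooth. Indeed, it is a spectral projection of the multiplication by a vector which separates the characters. Let $\chi$ be the character of $\A_0$, so that $(\dim\A_0)\,\chi(p_X)=\tr(\pi L_X)$. The operator $\pi_X$ exchanges $\A_0$ and $\A_0^\perp$, while $L_Y$ preserves both. Hence $\tr(\pi_XL_Y)=0$. Together with $dL=0$, this shows that the $1$-form $\chi(dp)$ is closed.

Replacing $p$ by $rp$ adds $d\log r$ to this form, so we can choose the section with $\chi(dp)=0$. Then $p_*TM=p^\perp\cap\ker\chi$, and $\ker\chi=\R^k\oplus\m$. If $p_X\in\m$, then \eqref{Kpsi} and Lemma \ref{alg} give $K_X=0$. Since $\dim(\m\cap p^\perp)\ge2$, the space $E=\{X:K_X=0\}$ has dimension at least two at every point. Its dimension is locally constant on an open dense set, where Lemma \ref{null} applies.

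(ii) A curve is trivially a commuting map. Apply Lemma \ref{flow} successively with $k=0,2,3,\dots,n+1$, always taking $\partial_1=\partial_s$. We obtain a commuting map of $n+2$ variables whose partial derivatives at $0$ are $\id,\Lambda,\dots,\Lambda^{n+1}$. As $p_0$ is cyclic, Lemma \ref{pot} gives the required potential.

If $\Psi''(\gamma(s))=\Phi(s)$, the unit condition gives $\gamma'=\Phi'\gamma$. So $\gamma$ is determined by $\Phi$. Its tangent vector $\Lambda p_0$ generates the algebra, and uniqueness follows from Lemma \ref{uniq}.

Conversely, let $z$ generate the algebra of an analytic exact potential at $p_0$. Then $p_0$ is cyclic for $\Lambda=z\circ{}$, and we may take $\Phi(s)=\Psi''(p_0+sz)$. By Theorem \ref{thm1}, this covers every analytic hypersurface with monogenic algebra.

(iii) Let $\Psi$ be a potential as in the statement. The algebras near $p_0$ are semisimple, with $n+2$ analytic complex characters. So there is a unique analytic vector field $Z$ with $Z(p_0)=\Lambda p_0$ on which every character is constant. Its integral curve $\gamma$ through $p_0$ is the only curve with initial velocity $\Lambda p_0$ along which $\frac d{ds}\Psi''(\gamma)$ has the spectrum of $\Lambda$.

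The self-adjoint operators near $\Lambda$ with this spectrum form a manifold of dimension $\frac12(n+1)(n+2)$. The commutant $\R[\Lambda]$ contains no nonzero skew-adjoint operator. Hence $g\mapsto g\Lambda g^{-1}$ is a local analytic diffeomorphism from $\mathrm O(n+1,1)$ onto this manifold. Thus $\Psi$ determines a unique curve $g$ with $g(0)=\id$. By (ii), every such curve occurs, and it determines $\Psi$ up to a quadratic polynomial.

By Theorem \ref{thm1}, a hypersurface and its potential determine each other up to finitely many parameters. This gives the count of functions, which agrees with the familiar one for the Darboux--Egorov system \cite{D1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Use the relative normalization whose metric is the product $h=h_1+h_2$. In Lemma \ref{prod} write $\sigma=d\varphi$, and put $y=e^{-\varphi}(x,1)\in\R^{n+2}$. Then \eqref{str} becomes
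\begin{equation}\label{y}
y_{XY}=y_{K'(X,Y)}+h(X,Y)\eta+B(X,Y)y,
\end{equation}
where $B$ is symmetric and $\eta=e^{-\varphi}(\xi+x_{\sigma^\sharp},0)$. The vectors $y$, $\eta$ and $y_X$ span $\R^{n+2}$.

Let $X,X'$ be vector fields on $M_1$, and $Y$ a vector field on $M_2$. Then $y_{X'Y}=B(X',Y)y$. Since the mixed curvature vanishes,
\[
Y(y_{XX'})\equiv B(X',Y)y_X\pmod y.
\]
The left side is symmetric in $X,X'$ and $n_1\ge2$, so $B(X',Y)=0$. Hence $y=y_1+y_2$, where $y_i$ is defined on $M_i$.

Differentiating \eqref{y} for the pair $(X,X')$ along $Y$ now gives
\[
y_{(\hn_YK_1)(X,X')}+h(X,X')\eta_Y+B(X,X')y_Y\equiv0\pmod y.
\]
The $y_*V_2$-component shows that $B=b_1h_1$ on $V_1$ for a function $b_1$. The $y_*V_1$-component shows that $(\hn_YK_1)(X,X')=h(X,X')Z$ for some $Z\in V_1$, and total symmetry forces $Z=0$. So $K_1$ is a tensor on $M_1$. The same holds for the second factor, and we obtain
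\[
(y_i)_{XX'}=(y_i)_{K_i(X,X')}+h_i(X,X')\eta_i,\qquad \eta_i=\eta+b_iy,
\]
where $\eta_i$ is defined on $M_i$.

Put $s=b_1-b_2$, so that $\eta_1-\eta_2=sy$. The mixed second derivative of this identity is $s_{XY}y+s_Xy_Y+s_Yy_X=0$. Hence $s$ is constant.

If $s\ne0$, we may choose $y_1=\eta_1/s$ and $y_2=-\eta_2/s$. Then the span of $y_i$ and $(y_i)_*V_i$ is a constant subspace of dimension $n_i+1$, and these two subspaces are complementary. In them, $y_1$ and $y_2$ are centroaffine hypersurfaces of opposite types with metrics $|s|h_i$. This is case (i).

If $s=0$, then $\eta_1=\eta_2=\zeta$ is constant, and so is the span of $\zeta$ and $(y_i)_*V_i$. Hence $y=y_0+u_1+u_2+(f_1+f_2)\zeta$, where the $u_i$ range over open subsets of independent subspaces of dimensions $n_i$, and $d^2f_i=h_i$. The affine hyperplane containing $y$ misses the origin, since $y$ is independent of $\zeta$ and $y_*TM$. This is case (ii).

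Conversely, in case (i) the Hessian of $y=y_1+y_2$ is $\pm(h_1y_1-h_2y_2)$ modulo $y_*TM$. Modulo $y$ as well, it equals $\pm(h_1+h_2)y_1$. In case (ii) the second fundamental form is $d^2f_1+d^2f_2$. In both cases the affine metric is conformal to $h_1+h_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{hom}, $\Delta\Psi(rp)=\Delta\Psi(p)+(n+2)\log r$. So $\C\cap\{\Delta\Psi=\mathrm{const}\}$ is a section, and by \eqref{Kpsi} it satisfies $\tr K=0$. This proves the first assertion.

The section $\{\la p,v\ra=1\}$ has constant curvature $-\la v,v\ra$. Any section of constant curvature is locally isometric to one of these. By Liouville's theorem, the isometry is induced by a Lorentz transformation, so the section lies in a hyperplane. The second assertion now follows from Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Suppose that the potentials differ, with leading term $\delta$ of degree $r\ge6$. Let $e_0,\dots,e_{n+1}$ be the primitive idempotents at $p_0$, and let $t_a$ be the dual coordinates centred at $p_0$. Then $p_0=\sum e_a$, and the numbers $\mu_a=\la e_a,e_a\ra=\la e_a,p_0\ra$ have sum zero. Exactly one of them is negative, so $\mu_a+\mu_b\ne0$ for $a\ne b$.

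Taking $(u,v,w,z)=(e_a,e_a,e_b,e_c)$ in \eqref{lin2} gives $\partial_a\partial_b\partial_c\delta=0$ for distinct $a,b,c$. By \eqref{lin1}, $\sum_a\partial_a\delta=0$. Hence $\partial_a\partial_b\delta$ is a multiple of $(t_a-t_b)^{r-2}$. Using $\sum_a\partial_a\delta=0$ once more to exclude pure powers, we get
\begin{align*}
\delta&=\sum_{a<b}\gamma_{ab}(t_a-t_b)^r,\\
\Delta\delta&=r(r-1)\sum_{a<b}\gamma_{ab}(\mu_a^{-1}+\mu_b^{-1})(t_a-t_b)^{r-2}.
\end{align*}

Fix a section $p$ through $p_0$. By Corollary \ref{cor1}, each of the two affine metrics is a constant multiple of $e^{-2\Delta\Psi(p)/(n+2)}\la dp,dp\ra$, for the corresponding $\Psi$. The difference of their traceless Ricci tensors therefore vanishes to order $r-4$. Its term of that degree is a nonzero multiple of the traceless Hessian of $\Delta\delta|_{p_*TM}$.

For constant curvature the traceless Ricci tensor is zero. For an affine hypersphere it is, by \eqref{G}, the traceless part of $\tr(K_XK_Y)$. By \eqref{Kpsi}, the difference of the two tensors $K$ vanishes to order $r-3$. In both cases, then, $\Delta\delta|_{p_*TM}$ has zero traceless Hessian. A homogeneous polynomial of degree at least three with this property is zero. In view of \eqref{lin1}, $\Delta\delta$ vanishes on $p_0^\perp$.

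The vectors $v_{ij}=e_i/\mu_i-e_j/\mu_j$ lie in $p_0^\perp$. Given $a\ne b$, choose three further indices $c,d,e$; this is possible since $n+2\ge5$. Among the forms $t_i-t_j$, only $\pm(t_a-t_b)$ is nonzero on each of $v_{ac}$, $v_{ad}$, $v_{be}$ and $v_{bc}$. Evaluate the polarization of $\Delta\delta$ on these four vectors, repeating the last one if $r>6$. This gives $\gamma_{ab}=0$. Thus $\delta=0$, a contradiction. The potentials coincide, and their period maps are affinely equivalent.
\end{proof}

\end{document}
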